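\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{formula}{}[section]
\newtheorem{corollary}[formula]{Corollary}
\newtheorem{lemma}[formula]{Lemma}
\newtheorem{theorem}[formula]{Theorem}
\newtheorem{proposition}[formula]{Proposition}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sz}{Sz}
\newcommand{\GaL}{\Gamma\mathrm{L}}
\newcommand{\PGaL}{\mathrm{P}\Gamma\mathrm{L}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\ov}{\overline}

\begin{document}

\title{Composition factors of closures of permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
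The $k$-closure $G^{(k)}$ of a finite permutation group $G$ is the largest group with the same orbits on $k$-tuples as $G$. We prove that for $k\ge6$ the groups $G$ and $G^{(k)}$ have the same nonabelian composition factors, counted with multiplicities, and that their orders have the same prime divisors. The constant $6$ is optimal. For every $k\ge3$ we also determine which classes of groups closed under subgroups, quotients and extensions are preserved by the $k$-closure.
\end{abstract}

\maketitle

\section{Introduction}

All groups and sets in this paper are finite.

Suppose that a permutation group $G$ on a set $\Omega$ is known only through its orbits on $\Omega^k$. How much of its structure can be recovered? The question goes back to Wielandt \cite{W69}. It also matters for isomorphism problems, where the efficiency of algorithms such as that of Babai and Luks \cite{BL} depends on the composition factors of the groups involved. Two groups acting on $\Omega$ are \emph{$k$-equivalent} if they have the same orbits on $\Omega^k$, and the \emph{$k$-closure} $G^{(k)}$ is the largest subgroup of $\sym(\Omega)$ that is $k$-equivalent to~$G$. A class of groups is \emph{complete} if it is closed under subgroups, quotients and extensions. We call a class \emph{$k$-closed} if it contains the $k$-closure of each permutation group that belongs to it.

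Wielandt \cite{W69} showed that the class of $p$-groups and the class of groups of odd order are $2$-closed. O'Brien, Ponomarenko, Vasil'ev and Vdovin \cite{OPVV} proved that the class of solvable groups is $3$-closed. Praeger and Saxl \cite{PS}, building on \cite{LPS88}, proved that a primitive group has the same socle as its $k$-closure when $k\ge6$. This says nothing about the point stabilizer of an affine group, or about imprimitive groups.

The closest result to ours is due to Ponomarenko, Skresanov and Vasil'ev \cite{PSV}. Call a group \emph{$\alt(d)$-free} if $\alt(d)$ is not among its sections, and let $\Gamma_d$ be the class of groups whose nonabelian composition factors embed in $\alt(d)$. The main theorem of \cite{PSV} states that a complete class is $k$-closed for $k\ge4$, provided that it contains all $\alt(25)$-free groups. It is also shown there that $\Gamma_d$ is $k$-closed for $d\ge24$ and $k\ge15$. The authors ask for the least $k$ that preserves $\alt(d)$-freeness for all $d\ge5$, and whether $15$ can be lowered.

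Our first result shows that for $k\ge6$ no restriction on the group is needed, and that the nonabelian composition factors do not change at all.

\begin{theorem}\label{t:factors}
Let $G$ be a permutation group and $k\ge6$. Then $G$ and $G^{(k)}$ have the same nonabelian composition factors, counted with multiplicities, and their orders have the same prime divisors.
\end{theorem}

The second result gives a necessary and sufficient condition in place of the hypothesis of \cite{PSV}, and covers $k=3$ as well.

\begin{theorem}\label{t:classes}
Let $k\ge3$. A complete class $\X$ is $k$-closed if and only if $S\in\X$ implies $S'\in\X$ for every pair $(S,S')$ in the corresponding row of the following table.
\[
\begin{array}{c|l}
k & (S,S')\\ \hline
3 & (\PSL_2(q),\alt(q+1)),\ q\ge4;\quad (\PSL_m(2),\alt(2^m)),\ m\ge3;\\
  & (M_n,\alt(n)),\ n=22,23\\
4 & (\alt(7),\alt(8));\quad (M_n,\alt(n)),\ n=11,12,23,24\\
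5 & (M_n,\alt(n)),\ n=12,24\\
\ge6 & \text{none}
\end{array}
\]
\end{theorem}

Theorem~\ref{t:classes} contains the main theorems of \cite{OPVV} and \cite{PSV}, and our proof uses neither of them. It also answers the two questions above.

\begin{corollary}\label{c:main}
Let $k\ge3$.
\begin{enumerate}[{\rm(i)}]
\item For $d\ge5$, the class of $\alt(d)$-free groups is $k$-closed if and only if either $k\ge6$, or $k\in\{4,5\}$ and $d\notin\{7,\dots,24\}$.
\item For $d\ge4$, the class $\Gamma_d$ is $k$-closed for all $k\ge5$. It is $4$-closed if and only if $d\ne7$. It is $3$-closed if and only if either $d=4$, or $d\ge16$ and $d+1$ is not a power of~$2$.
\end{enumerate}
\end{corollary}

Two examples show that Theorem~\ref{t:factors} is sharp.
\smallskip

(i) The $5$-closure of $M_{24}$ on $24$ points is $\sym(24)$, so both assertions fail for $k=5$.
\smallskip

(ii) The $k$-closure of $\alt(n)$ is $\sym(n)$ for $n\ge k+2$, so abelian composition factors cannot be included for any $k$.
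\smallskip

We outline the proof. Instead of computing closures, we fix one composition factor of $H=G^{(k)}$ and find a section of $H$ in which it survives and which is controlled by the stabilizers of $k$-tuples (Section~\ref{s:red}). The passage to basic primitive groups follows \cite{OPVV,PV}, and the use of simple tensors that differ in one position comes from \cite[Section~3]{PSV}. For normalizers of groups of symplectic type we construct pairs of vectors with very small stabilizers (Section~\ref{s:sympl}). For almost simple linear groups we combine the results of \cite{LPS88,PS} with the additive structure of the module, and a character argument excludes new primes (Section~\ref{s:as}). These steps give Theorem~\ref{t:classes}. Theorem~\ref{t:factors} then follows by splitting a $6$-tuple into two triples (Section~\ref{s:proof}). The proof depends on the classification of finite simple groups, but requires no new computer calculations.

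\section{Preliminaries}\label{s:pre}

For a tuple $y$, let $H_y$ denote its pointwise stabilizer in $H$. A subgroup $G\le H$ is $k$-equivalent to $H$ if and only if
\begin{equation}\label{e:fact}
H=H_yG\quad\text{for all }y\in\Omega^k.
\end{equation}
Clearly $k$-equivalence implies $(k-1)$-equivalence. We use freely the results of Wielandt on $p$-groups and groups of odd order quoted above.

\subsection{Attained subgroups}
Let $H$ act on $\Omega$, let $J\le H$, and let $J\to\ov J$ be an epimorphism. For $X\le H$ we write $\ov X$ for the image of $X\cap J$. A subgroup $P\le\ov J$ is \emph{$k$-attained} if $H_y\le J$ and $\ov{H_y}\le P$ for some $y\in\Omega^k$. This notion is transitive: if $J_1\le\ov J$ and $J_1\to J_2$ is a further epimorphism, then the image of any $k$-attained subgroup contained in $J_1$ is $k$-attained in~$J_2$.

\begin{lemma}\label{l:att}
If $G\le H$ is $k$-equivalent to $H$, then $\ov J=P\ov G$ for every $k$-attained $P\le\ov J$. In particular, $\ov G$ is $l$-equivalent to $\ov J$ in any action of $\ov J$ in which all stabilizers of $l$-tuples are $k$-attained.
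\end{lemma}
\begin{proof}
If $H_y\le J$, then \eqref{e:fact} gives $J=H_y(G\cap J)$.
\end{proof}

\subsection{Atoms}
To keep track of a composition factor we use a device of Wielandt \cite{W39}. An \emph{atom} of $H$ is a perfect subnormal subgroup $A$ with a unique maximal normal subgroup $A^*$. The simple group $A/A^*$ is its \emph{head}. For $X\le H$, let $\aut_X(A)$ be the group of automorphisms of the head induced by $N_X(A)$. If a subnormal subgroup of $H$ maps onto a nonabelian simple group, then a minimal subnormal subgroup of it that still does so is an atom. Thus every nonabelian composition factor is the head of an atom.

\begin{lemma}\label{l:atom}
Let $A$ be an atom of $H$, let $K\trianglelefteq H$, and suppose that $A\not\le K$. Then $AK/K$ is an atom of $H/K$ with the same head, and $N_H(A)$ is the full preimage of its normalizer. Moreover, $K$ centralizes the head of~$A$.
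\end{lemma}
\begin{proof}
We have $A\cap K\le A^*$, which gives the first assertion. If two subnormal subgroups $X,Y$ of a group map onto the same nonabelian simple quotient of that group, then so does $X\cap Y$. Indeed, take descending subnormal chains $(X_i)$ and $(Y_j)$ ending in $X$ and $Y$, and use induction and the inclusion $[X_i\cap Y_{j-1},X_{i-1}\cap Y_j]\le X_i\cap Y_j$. Hence, if $A^gK=AK$, then $A\cap A^g$ maps onto $AK/A^*K$, which forces $A^g=A$. In particular, $K$ normalizes $A$, and $[A,K]\le A\cap K\le A^*$.
\end{proof}

\subsection{Large subgroups}
Let $T$ be a nonabelian simple group, identified with its group of inner automorphisms, and let $k\ge3$. We say that $X\le\aut(T)$ is \emph{$k$-large} if one of the following holds:
\begin{enumerate}[(L1)]
\item $T\le X$;
\item $T=\alt(n)$ and $X$ contains a $k$-transitive subgroup of $\sym(n)$ (for $n=6$, either action of degree $6$ is allowed);
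\item $k\le4$, $T=\alt(8)$ and $X$ contains $\alt(7)$;
\item $k=3$, and either $T\in\{M_{11},M_{12}\}$ and $X$ contains $\PSL_2(11)$, or $T=M_{24}$ and $X$ contains $\PSL_2(23)$.
\end{enumerate}
A $k$-large group is nonsolvable, and its overgroups are $k$-large. By the classification of multiply transitive groups \cite[Tables~7.3 and~7.4]{Cam}, a $6$-large group contains~$T$.

\begin{lemma}\label{l:conj}
If $X\le\aut(T)$ does not contain $T$, then $X\cap X^t$ is not $3$-large for some $t\in T$.
\end{lemma}
\begin{proof}
We may assume that $X$ is $3$-large. Suppose first that $T=\alt(n)$, $n\ne6$, and $X$ is $3$-transitive. Then $X$ contains no $3$-cycle, so (L3) fails. Put $t=(1\,2\,3)$. If $X\cap X^t$ were $3$-transitive, it would contain an element $g$ with $t^g=(1\,2\,4)$, and $X$ would contain the $3$-cycle $g^{-1}\cdot tgt^{-1}=t^gt^{-1}$.

In the remaining cases $(T,X\cap T)$ is $(\alt(6),\alt(5))$, $(\alt(8),\alt(7))$, $(M_{12},M_{11})$, or one of the three pairs named in (L4). Take any $t\in T$ that does not normalize $X\cap T$. Then $X\cap X^t\cap T$ is, respectively, solvable, $\alt(6)$, $M_{10}$, or a proper subgroup of $\PSL_2(11)$ or $\PSL_2(23)$. In the second case $X$ is also intransitive. So $X\cap X^t$ is not $3$-large.
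\end{proof}

\subsection{Almost simple primitive groups}
In the following known result, $\Omega_7(q)$ means $\mathrm{Sp}_6(q)$ if $q$ is even.

\begin{proposition}\label{p:list}
Let $H$ be a primitive almost simple group on $\Delta$ with socle $T$. Let $G\le H$ be $j$-equivalent to $H$, where $j\ge2$, and suppose that $T\not\le G$. Then one of the following holds:
\begin{enumerate}[{\rm(a)}]
\item $T=\alt(\Delta)$ and $G$ is $j$-transitive;
\item $j\le3$ and $(T,G\cap T,|\Delta|)$ is $(\alt(8),\alt(7),15)$ or $(M_{12},M_{11},12)$;
\item $j=2$ and $(T,G\cap T,|\Delta|)$ is $(M_{11},\PSL_2(11),11)$, $(M_{12},\PSL_2(11),12)$ or $(M_{24},\PSL_2(23),24)$;
\item $j=2$, $T=\alt(n)$ acts on $2$-subsets, and $G$ is the $3$-transitive subgroup $\PGaL_2(8)$ $(n=9)$ or $M_n$ $(n=11,12,23,24)$ of $\sym(n)$;
\item $j=2$, $T=\Omega_7(q)$, $|\Delta|=q^3(q^3-1)/2$, and a point stabilizer in $T$ is $\Omega_6^-(q).2$;
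\item $j=2$, $T=\mathrm{P}\Omega_8^+(q)$, $|\Delta|=q^3(q^4-1)/(2,q-1)$, and a point stabilizer in $T$ is $\Omega_7(q)$, which is $\aut(T)$-conjugate to the stabilizer of a nonsingular $1$-space.
\end{enumerate}
\end{proposition}
\begin{proof}
If $G$ is not $j$-transitive, this follows from \cite[Theorem~2]{PS} and \cite[Theorem~1]{LPS88}. If $G$ is $j$-transitive and $T\ne\alt(\Delta)$, we have an inclusion between $2$-transitive groups with different socles. By \cite[Tables~7.3 and~7.4]{Cam} and \cite{LPS87,Pr}, these are the inclusions in (b) and (c), together with those of $\PGaL_2(8)$, $\mathrm{PSU}_3(3)$ and $\mathrm{PSU}_3(3).2$ in $\mathrm{Sp}_6(2)$ of degree $28$. The latter fall under (e) with $q=2$.
\end{proof}

\section{Groups of symplectic type}\label{s:sympl}

Let $r$ be a prime. Let $R$ be an extraspecial $r$-group, of exponent $r$ if $r$ is odd, or the central product of an extraspecial $2$-group and a cyclic group of order~$4$. Suppose that $R\le\GL(X)$ is absolutely irreducible, where $X$ is a vector space over a finite field $F$. Let $N$ be the normalizer of $R$ in $\GaL(X)$.

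\begin{proposition}\label{p:sympl}
The following statements hold.
\begin{enumerate}[{\rm(i)}]
\item The stabilizer in $N$ of some pair of nonzero vectors has order at most $24$.
\item Let $j\ge2$, and let $L\le N$ act on a set $\Gamma$ so that $L_z$ is transitive for every $j$-tuple $z$ of nonzero vectors. Then either $|\Gamma|$ divides $4$, or $j=2$, $|\Gamma|=8$ and $L^\Gamma$ is neither $\PSL_2(7)$ nor $\PGL_2(7)$.
\end{enumerate}
\end{proposition}
\begin{proof}
If $r=2$ and $-1$ is a square in $F$, we adjoin the scalars of order $4$ to $R$. Let $\mu=\langle\zeta\rangle\le F^\times$ have order $r$. In the standard model of $R$ (see \cite[Section~4.6]{KL}) we have
\[
X=\bigoplus_{x\in M}X_x,\qquad X_x=U\otimes e_x,\qquad M=\F_r^n .
\]
The group $R$ is generated by a subgroup $R_0\le\GL(U)$, the group $B$ of maps $e_x\mapsto\chi(x)e_x$ with $\chi\in\mathrm{Hom}(M,\mu)$, and the translations $e_x\mapsto e_{x+y}$. Either $\dim U=1$ and $R_0$ is cyclic of order $r$ or $4$, or $\dim U=2$, $R_0=Q_8$ and $|F|\equiv3\pmod4$. In both cases $R_0$ is semiregular on $U\setminus\{0\}$.

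Choose nonzero $u,u'\in U$ whose common stabilizer in $N_{\GaL(U)}(R_0)$ is trivial, as follows. Let $\omega$ generate $F^\times$. If $\dim U=1$, take $u'=\omega u$. If $\dim U=2$ and $|F|$ is prime, take a basis. Otherwise $|F|\ge27$. The linear normalizer of $Q_8$ modulo scalars embeds in $\sym(4)$, which has $13$ subgroups of prime order, each fixing at most two $1$-spaces. Take $u$ outside these at most $26$ spaces, and $u'=\omega u$.

For $D\subseteq M\setminus\{0\}$ put
\[
v=u\otimes e_0,\qquad w_D=u'\otimes e_0+\sum_{x\notin D\cup\{0\}}u\otimes e_x,\qquad P_D=N_{(v,w_D)}.
\]
Since $R_v=B$, each $g\in P_D$ normalizes $B$ and $C_R(B)=R_0\times B$. So $g$ permutes the eigenspaces $X_x$ of $B$ and fixes $X_0$. By the choice of $u$ and $u'$ it acts trivially on $X_0$, and hence is $F$-linear. We obtain a homomorphism from $P_D$ to the stabilizer of $D$ in $\GL(M)$. Denote its kernel by $K_D$.

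An element $g\in K_D$ acts on $X_x$ as some $c(x)\in\GL(U)$, with $c(0)=1$. Its commutator with the translation by $y$ lies in $R_0\times B$, so
\[
c(x+y)=\chi_y(x)\,c(x)c(y),\qquad c(y)\in R_0,\quad \chi_y\in\mathrm{Hom}(M,\mu).
\]
Thus $K_D$ is an $r$-group, and semiregularity gives $c(x)=1$ for $x\notin D$. Modulo $\mu$ the map $c$ is a homomorphism. Suppose that $M\setminus D$ spans $M$, as it will whenever we use this. Then $c=\zeta^{\varphi}$, where $\varphi(x+y)-\varphi(x)-\varphi(y)$ is bilinear. Therefore $K_D$ embeds in the space of polynomial functions $\varphi\colon M\to\F_r$ of degree at most $2$ with support in $D$.

Let $b_1,\dots,b_n$ be a basis of $M$. Note that in (ii) the number $|\Gamma|$ divides every $|P_D|$.
\smallskip

\emph{Case $r>2$.} The support of a nonzero $\varphi$ has at least $(r-2)r^{n-1}$ elements. For $n=1$ take $D=\varnothing$ if $r=3$ and $D=\{b_1\}$ if $r>3$. For $n=2$ take $D=\{b_1,b_2\}$. For $n\ge3$ take
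\[
D=\{b_i: 1\le i\le n\}\cup\{b_i+b_{i+1}: 1\le i<n\}.
\]
In each case $|D|<(r-2)r^{n-1}$, so $K_D=1$. The stabilizer of $D$ has order at most $2$. Indeed, for $n\ge3$ the $b_i$ are the elements of $D$ that are not sums of two distinct elements of $D$, so the stabilizer permutes them as automorphisms of a path. Hence $|P_D|\le2$.
\smallskip

\emph{Case $r=2$.} Put $M_i=\langle b_1,\dots,b_i\rangle$, and let $D$ be the union of the sets $M_i\setminus M_{i-1}$ with $n-i$ odd. Then $D$ spans $M_{n-1}$, the set $M_{n-1}\setminus D$ spans $M_{n-2}$, and so on. The stabilizer of $D$ thus fixes a complete flag. So $P_D$ is a $2$-group and $|\Gamma|$ is a power of~$2$.

We now make a second choice of $D$. The support of a nonzero $\varphi$ has at least $2^{n-2}$ elements. It has even size if $n\ge3$, and its elements sum to zero if $n\ge4$.

If $n\le2$, then $|P_\varnothing|$ divides $6$.

If $n=4$, take $D=\{b_1,b_2,b_1+b_2,b_3,b_4\}$. No nonempty subset of even size sums to zero, so $K_D=1$. The stabilizer of $D$ is $\sym(3)\times\sym(2)$, so $|P_D|$ divides $12$.

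If $n\ge5$, take
\[
D=\{b_i: i\le n-2\}\cup\{b_i+b_{i+1}: i\le n-3\}\cup\{b_{n-1},\,b_n,\,b_{n-2}+b_{n-1}+b_n\}.
\]
Here $|D|=2n-2<2^{n-2}$ unless $n=5$, when $|D|=8$ and the elements of $D$ sum to $b_2+b_3\ne0$. So $K_D=1$. The triples in $D$ with zero sum are the $\{b_i,b_{i+1},b_i+b_{i+1}\}$, $i\le n-3$, and they form a chain. The stabilizer of $D$ permutes the three remaining elements and fixes their sum $b_{n-2}$, so it fixes each triple of the chain. It therefore fixes $b_2,\dots,b_{n-2}$ and maps $b_1$ to $b_1$ or $b_1+b_2$. Again $|P_D|$ divides $12$.

Finally, let $n=3$ and let $D$ be any basis. Then $|K_D|$ divides $4$ and $|P_D|$ divides $24$. This completes (i) and shows that $|\Gamma|$ divides $8$. If $j\ge3$, then $|\Gamma|\le2$, because $P_D\cap P_\varnothing$ embeds in $\sym(3)$. Suppose that $|\Gamma|=8$. For every basis $D$, the group $L$ contains a Sylow $2$-subgroup of $P_D$, which has order $8$ and is regular on $\Gamma$. It contains $K_D$, and $|K_D|=4$. Hence, for any distinct nonzero $a,b\in M$, the map $\varepsilon_{ab}$ changing the sign on $X_a$ and $X_b$ lies in $L$ and acts nontrivially on $\Gamma$. Since $\varepsilon_{ab}\varepsilon_{cb}=\varepsilon_{ac}$, for fixed $b$ the six elements $\varepsilon_{ab}$ induce distinct commuting involutions. But $\PGL_2(7)$ has no elementary abelian subgroup of order~$8$.
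\end{proof}

\section{The reduction}\label{s:red}

For $X\le\PGaL(Y)$ and a tuple $z$ of vectors of $Y$, let $X_{[z]}$ consist of the elements of $X$ that have a preimage in $\GaL(Y)$ fixing $z$.

\begin{proposition}\label{p:red}
Let $k\ge3$, let $H\le\sym(\Omega)$, and let $A\ne1$ be subnormal in $H$. There are a subgroup $J$ with $A\le J\le H$ and an epimorphism $J\to\ov J$ with $\ov A\ne1$ such that one of the following holds.
\begin{enumerate}
\item[\rm(A)] $\ov A$ is abelian, and $\ov J$ has a faithful action in which all point stabilizers are $k$-attained.
\item[\rm(S)] Some $k$-attained subgroup of $\ov J$ has order at most $24$. Moreover, if $\ov J$ acts on a set $\Gamma$ so that all $k$-attained subgroups are transitive, then either $|\Gamma|$ divides $4$, or $k=3$, $|\Gamma|=8$ and the group induced on $\Gamma$ is neither $\PSL_2(7)$ nor $\PGL_2(7)$.
\item[\rm(P)] $\ov J$ is a primitive almost simple group, and all stabilizers of $k$-tuples in it are $k$-attained.
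\item[\rm(Q)] $\ov J\le\PGaL(Y)$ is almost simple, its socle is the image of an absolutely irreducible quasisimple group $E\le\GL(Y)$, and $\ov A\le\PGL(Y)$. The group $\ov J_{[z]}$ is $k$-attained for every $(k-1)$-tuple $z$ spanning a subspace of dimension at least $2$.
\end{enumerate}
\end{proposition}
\begin{proof}
Note that (S) holds whenever some $k$-attained subgroup has order at most $2$. We use induction on $|\Omega|$. By transitivity of attainment, it is enough to find $J\ge A$ and an action of $J$ of smaller degree in which $A$ acts nontrivially and all stabilizers of $k$-tuples are $k$-attained.

If $H$ is intransitive, take an orbit on which $A$ acts nontrivially. If $H$ is imprimitive, take its action on a block system or, when $A$ fixes every block, the action of the stabilizer of a suitable block on that block. So let $H$ be primitive.
\smallskip

\emph{Product decompositions.} Suppose that $H\le\sym(\Delta)\wr\sym(m)$ in product action on $\Omega=\Delta^m$, where $m\ge2$. Fix distinct $a,b\in\Delta$. If $A$ fixes every coordinate, we may assume that it acts nontrivially on the first one. Let $J$ be the stabilizer of that coordinate, acting on $\Delta$. For a nonconstant $z\in\Delta^k$, an element fixing all the points $(z_i,a,\dots,a)$ lies in $J$ and fixes $z$. The stabilizer of a constant tuple contains that of a nonconstant one, so we are done.

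Otherwise let $J=H$ act on $\{1,\dots,m\}$. For any indices $i_1,\dots,i_k$ there are $k-1$ sets of size at most $2$ whose common stabilizer fixes all these indices. If the indices are distinct, take the sets $\{i_c,i_k\}$ with $c<k$; if not, take singletons. An element fixing $(a,\dots,a)$ and the point with entries $b$ on a set $I$ and $a$ elsewhere preserves $I$. So all stabilizers of $k$-tuples are $k$-attained.

By the O'Nan--Scott theorem \cite[Theorem~4.6]{Cam}, we may now assume that $H$ is almost simple, diagonal or affine. In the first case (P) holds with $\ov J=H$.
\smallskip

\emph{Diagonal groups.} Let the socle be $T_1\times\dots\times T_m$, where $m\ge2$ and $T_i\cong T$. The points are the cosets of the diagonal subgroup $\alpha_0$. For $1\ne t\in T$, let $\alpha(I,t)$ be the coset of the element with entries $t$ on $I$ and $1$ elsewhere. An element fixing $\alpha_0$ and $\alpha(I,t)$ preserves the partition formed by $I$ and its complement.

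Write $T=\langle a,b\rangle$ and put $y=(\alpha_0,\alpha(\{1\},a),\alpha(\{1\},b))$. As $T_1$ is semiregular, every element of $H_y$ that normalizes $T_1$ centralizes it. If $m=2$, then $T_1$ is regular, so $|H_y|\le2$ and (S) holds with $\ov J=H$. Let $m\ge3$, so that $H_y$ normalizes $T_1$. If $A$ normalizes each $T_i$, we may assume that it acts nontrivially on $T_1$. Then (S) holds for the group induced on $T_1$ by $J=N_H(T_1)$. Otherwise let $J=H$ act on $\{1,\dots,m\}$. If $m\le4$, the stabilizer of $\alpha_0$, $\alpha(\{1\},a)$ and $\alpha(\{1,2\},a)$ induces a group of order at most $2$. If $m\ge5$, a set of size at most $2$ cannot be interchanged with its complement, and we finish as for product decompositions.
\smallskip

\emph{Affine groups.} Let $H=V\rtimes L$, where $V$ is a vector space over $\F_p$. If $A\le V$, then (A) holds. Otherwise we pass to $L\cong H/V$ and keep the name $A$ for the image of $A$. The stabilizers in $L$ of $(k-1)$-tuples of vectors are $k$-attained. The group $L$ is irreducible, and it is primitive as a linear group because $H$ preserves no product decomposition. So $V$ is homogeneous for every normal subgroup of $L$.

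Suppose that $L$ normalizes a subfield $F$ of $\End(V)$ and that $A$ acts nontrivially on $F$. If $\omega$ generates $F^\times$ and $v\ne0$, then the stabilizer of $(v,\omega v)$ centralizes $F$. So (S) holds for the group induced by $L$ on $F$. We may therefore assume that $A$ centralizes every such field.

Let $Z$ be a maximal abelian normal subgroup of $L$. It spans a field $F$, so $A\le C=C_L(Z)$. If $A\le Z$, then (A) holds with $\ov J=L$. Suppose that $A\not\le Z$. By maximality of $Z$ we have $C_C(F^*(C))=Z(F^*(C))=Z$. Hence $A$ acts nontrivially on some $O_r(C)$ or on the product of the components of $C$.

Consider the first possibility. Every characteristic abelian subgroup of $O_r(C)$ lies in $Z$. By P.~Hall's theorem \cite[(23.9)]{As}, $O_r(C)\le ZR$ for a characteristic subgroup $R$ of $O_r(C)$ of the kind considered in Section~\ref{s:sympl}. Put $\ov J=L/C_L(R)$, so that $\ov A\ne1$. Let $X$ be an irreducible $FR$-submodule of $V$; it is faithful and absolutely irreducible. An element of $L$ that fixes a nonzero vector of $X$ stabilizes $X$, and one that fixes $X$ pointwise centralizes $R$. Hence the group induced on $X$ by the stabilizer of $X$ maps to $\ov J$, and the images of its stabilizers of $(k-1)$-tuples of nonzero vectors are $k$-attained. Proposition~\ref{p:sympl} now gives (S).

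Consider the second possibility. Let $E_1,\dots,E_m$ be the components of $C$. The $\F_p$-span of $E_1\cdots E_m$ is a simple algebra. Its centre $\widehat F$ is a field normalized by $L$, and over $\widehat F$ we have
\[
V=Y_1\otimes\dots\otimes Y_m\otimes Y_0,
\]
where $Y_i$ is an absolutely irreducible $E_i$-module for $i\ge1$. By the Skolem--Noether theorem, each $g\in L$ is a tensor product of semilinear maps $Y_i\to Y_{i^g}$, where $0^g=0$. Choose $0\ne a_0\in Y_0$ and independent vectors $a_i,b_i\in Y_i$ for $i\ge1$.

Suppose that $A$ permutes the components nontrivially, and let $\ov J$ be the group induced by $L$ on $\{1,\dots,m\}$. Put $v=a_1\otimes\dots\otimes a_m\otimes a_0$ and $w=\sum_{i<m}v_i$, where $v_i$ is obtained from $v$ on replacing $a_i,a_{i+1}$ by $b_i,b_{i+1}$. For $I\subseteq\{1,\dots,m\}$, let $V_I$ be the tensor product of the spaces $Y_i$ for $i\in I$ and $\langle a_i\rangle$ for $i\notin I$. An element $g$ fixing $v$ maps $V_I$ to $V_{I^g}$. Modulo $\sum_{|I|=1}V_I$, the sum of the $V_I$ with $|I|=2$ is direct, and $w$ has nonzero components exactly for $I=\{i,i+1\}$. So the stabilizer of $(v,w)$ induces automorphisms of a path, and (S) holds.

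Finally, suppose that $A$ normalizes each $E_i$ and acts nontrivially on $E=E_1$. Let $Y$ be an irreducible $\F_pE$-submodule of $Y_1$, and let $K\subseteq\widehat F$ be the centre of the $\F_p$-span of $E$. This span is isomorphic to $\End_K(Y)$, and $Y_1=Y\otimes_K\widehat F$. The action of $J=N_L(E)$ on the span gives a homomorphism $J\to\PGaL(Y)$ with kernel $C_J(E)$. Its image $\ov J$ is almost simple, and $\ov A\le\PGL(Y)$ because $A$ centralizes $\widehat F$. Let $z$ be as in (Q), put $a=a_2\otimes\dots\otimes a_m\otimes a_0$, and let $g\in L$ fix all the vectors $z_i\otimes a$. These simple tensors are not all proportional over $\widehat F$ and differ only in the first position, so $g\in J$. Then $g$ stabilizes the irreducible $\F_pE$-module $Y\otimes a$, and its restriction is a preimage of $\ov g$ fixing $z$. Thus (Q) holds.
\end{proof}

\section{Almost simple sections}\label{s:as}

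In this section $Y$ is a vector space over a finite field of characteristic $p$, and $E\le\GL(Y)$ is an absolutely irreducible quasisimple group whenever $Y$ is mentioned. The image of $E$ in $\PGL(Y)$ is denoted by $T$. A \emph{point} of $Y$ is a $1$-dimensional subspace.

\subsection{The socle}

\begin{proposition}\label{p:lin}
Let $k\ge3$, and let $H\le\PGaL(Y)$ be almost simple with socle $T$. Suppose that $G\le H$ satisfies $H=H_{[z]}G$ for every $(k-1)$-tuple $z$ spanning a subspace of dimension at least $2$. Then $G$ is $k$-large.
\end{proposition}
\begin{proof}
Put $j=k-1$. The groups $G$ and $H$ are $j$-equivalent on the points of $Y$. Assume that $G$ is not $k$-large.

We use the following construction twice. Let $v$ be a point and $H_v\le H_1\le H$. Let $Q\trianglelefteq H_1$ be quasisimple, with $H_1/Q$ solvable and $Q\not\le H_v$. Choose $M$ maximal among the subgroups of $H_1$ that contain $H_v$ but not $Q$. Then $QM$ is primitive on the cosets of $M$. The centralizer of the image of $Q$ is a solvable normal subgroup of this primitive group, so it is trivial. Thus $QM$ induces an almost simple group with socle $Q/Z(Q)$. The coset space is a quotient of the orbit $v^{QM}$, so $G\cap QM$ is $j$-equivalent to $QM$ on it by Lemma~\ref{l:att}.

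First take $H_1=H$ and $Q=T$, and put $G_1=G\cap TM$. Since $G_1$ is not $k$-large, Proposition~\ref{p:list} leaves four cases, for any choice of $v$ and $M$:
\begin{enumerate}[(1)]
\item $T=\alt(n)$, $T\cap M=\alt(n-1)$, and $G_1$ is $j$-transitive of degree $n$;
\item $T=M_{12}$, $T\cap M=M_{11}$, $j=3$, and $G_1$ is a transitive $M_{11}$;
\item $T=\Omega_7(q)$, $T\cap M=\Omega_6^-(q).2$, and $j=2$;
\item $T=\mathrm P\Omega_8^+(q)$, $T\cap M=\Omega_7(q)$, and $j=2$.
\end{enumerate}
Put $Q(v)=\Omega_6^-(q)$ in case (3), and $Q(v)=T\cap M$ in the other cases.
\smallskip

\emph{Claim: $Q(v)$ fixes $v$.} If $T=\alt(5)$, then $j=2$, $G_1=\AGL_1(5)$ and $M=\sym(4)$. The group $G\cap M$ has order $4$ and is $2$-equivalent to $M$ on $v^M$. So $M$ induces a $2$-group on $v^M$, and $\alt(4)$ fixes $v$.

Otherwise $Q=Q(v)$ is quasisimple. Suppose that it moves $v$, and repeat the construction with $H_1=M$, obtaining a subgroup $M_1$. We have $Q\not\le G$: otherwise $G_1$, being transitive on the cosets of $M$, would contain all $T$-conjugates of $Q$ and hence $T$. So Proposition~\ref{p:list} applies to the new primitive group. It has no entry with socle $\mathrm{PSU}_4(q)$, and none with socle $M_{11}$ and $j=3$. This disposes of (2) and (3).

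In case (1), it shows that $G\cap M$ either is $j$-transitive on the remaining $n-1$ points or contains a $3$-cycle. The second alternative covers $\alt(7)<\alt(8)$ and the other action of $\alt(6)$ of degree~$6$. So $G_1$ is $k$-transitive or contains $T$, a contradiction.

In case (4), it shows that $M_1$, and hence $H_v$, normalizes a subgroup $Q_1=\Omega_6^-(q)$ of $Q$. The group $N_T(Q_1)$ is, up to an automorphism of $T$, the stabilizer of an anisotropic $2$-space, and is maximal in $T$ \cite[Table~8.50]{BHR}. Choosing $M$ to contain $N_H(Q_1)$, we get $T\cap M=N_T(Q_1)$, contrary to (4). The claim is proved.
\smallskip

The group $Q(v)$ depends only on $v$, since $Q(v)'\le T_v\le T\cap M$ and the derived subgroup $Q(v)'$ determines $Q(v)$. Let $\mathcal Q$ be the set of all the groups $Q(v)$. For $Q\in\mathcal Q$, let $Y_Q$ be the fixed space of the derived subgroup of the preimage of $Q$ in $E$. By the claim, $v\le Y_{Q(v)}$. Conversely, if $v\le Y_Q$, then $Q'\le T\cap M$, and so $Q=Q(v)$. Hence the spaces $Y_Q$ cover $Y$ and pairwise intersect trivially. Conjugate subgroups give spaces of equal size, so $|Y_Q|^2\le|Y|$.

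Consider cases (1) and (2). Here $\mathcal Q$ is a single class of point stabilizers in an action of degree $n$, where $n=12$ in case (2). Indeed, for $\alt(6)$ and $M_{12}$ the group $G_1\cap T$ is a point stabilizer in the other action of degree $n$, and if both classes occurred, $G$ would contain $T$. Denote the spaces $Y_Q$ by $Y_1,\dots,Y_n$.

Let $n\ge6$, and take nonzero $y_1\in Y_1$ and $y_2\in Y_2$. Then $y_1+y_2\in Y_l$ for some $l\ne1,2$. The derived subgroup of the two-point stabilizer $T_{(1,2)}$ fixes $\langle y_1+y_2\rangle$, and so it fixes $l$. This is impossible, as it is transitive on $\{3,\dots,n\}$.

Let $n=5$. From $|Y|-1=5(|Y_1|-1)$ and $|Y_1|^2\le|Y|$ we get $|Y_1|=4$ and $|Y|=16$. So $Y$ is either a natural module for $\mathrm{SL}_2(4)$ or the Steinberg module over $\F_2$. In the latter a Sylow $2$-subgroup fixes only one nonzero vector, so $Y$ is natural. For a basis $z$ of $Y$ we have $T\cap H_{[z]}=1$, whence $|G|\ge60$. But $G=\AGL_1(5)$.

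Consider cases (3) and (4). From $|Y|-1\le|\mathcal Q|(|Y|^{1/2}-1)$ we get $|Y|<|\mathcal Q|^2$. Moreover, $|\mathcal Q|\le q^3(q^3-1)/2$ in case (3), and $|\mathcal Q|\le3q^3(q^4-1)$ in case (4). A Sylow $p$-subgroup of $T$ fixes a point, so $p$ does not divide $|T:T\cap M|$; in particular, $p\nmid q$. The Landazuri--Seitz bounds \cite[Theorem~5.3.9]{KL} give $\dim Y\ge7$ for $q=2$ and $\dim Y\ge q^3$ for $q\ge3$. If $q\ge3$, then $|Y|\ge2^{q^3}>9q^{14}>|\mathcal Q|^2$. If $q=2$, then $|Y|\ge3^7>28^2$ in case (3), while in case (4) we have $p\nmid120$ and $|Y|\ge7^7>360^2$. This contradiction completes the proof.
\end{proof}

\subsection{Coprime automorphisms}\label{ss:cop}
Let $T$ be a nonabelian simple group, and let $x\in\aut(T)$ have prime order $r\nmid|T|$. We need the following standard facts; see \cite[Chapter~2 and Sections~6.1 and~7.1]{GLS}.

The number $r$ is odd, $T$ is of Lie type over $\F_q$ with $q=q_0^r$, and $x$ is a field automorphism. The group $\out(T)$ has a normal cyclic Sylow $r$-subgroup. Unless $T$ is a Suzuki group, it has a section $\PSL_2(q)$.

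Let $E$ be a quasisimple cover of $T$ with cyclic centre to which $x$ lifts. Then $E$ is a quotient of the universal group of Lie type. (The only exceptional multiplier to consider is that of $\Sz(8)$, and $x$ permutes its three involutions cyclically.) Thus $E$ has a Borel subgroup $U\rtimes D$ with $x$-invariant factors, where $U$ is an $s$-group for the prime $s\mid q$ and $D$ is an abelian $s'$-group. The automorphism $x$ centralizes the Weyl group $W$, and $r\nmid|W|$. The centre of $U$ contains a root subgroup $Z_0\cong\F_q^+$ on which $x$ acts as a generator of $\mathrm{Gal}(\F_q/\F_{q_0})$, and $D$ acts by multiplications that include all nonzero squares.

Put $S=[D,x]$. It induces on $Z_0$ a group of multiplications of order at least $(q-1)/(2(q_0-1))>s-1$. So one of these is a multiplication by an element outside $\F_s$. In particular, $S\not\le Z(E)$.

\begin{lemma}\label{l:torus}
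Suppose that $E\langle x\rangle$ acts on a set $\Lambda$ and that $x$ preserves each $E$-orbit on $\Lambda^2$. Then $S$ preserves each $U$-orbit on $\Lambda$.
\end{lemma}
\begin{proof}
The element $x$ commutes with the centralizer algebra of $E$ on $\mathbb C\Lambda$, and so with the projections onto the homogeneous components. Hence every irreducible constituent of $\mathbb C\Lambda$ is $x$-invariant. Let $\theta$ be a linear character of $D$ occurring in the space of $U$-fixed vectors of $\mathbb C\Lambda$. The characters of $E$ induced from the inflations of $\theta$ and $\theta^x$ to $UD$ then have a common constituent. By Mackey's formula and the Bruhat decomposition, $\theta^x=\theta^w$ for some $w\in W$. As $x$ and $w$ commute and have coprime orders, $\theta^x=\theta$. So $S$ acts trivially on the $U$-fixed vectors.
\end{proof}

\begin{proposition}\label{p:cop}
Let $A=T\langle x\rangle$ be as above.
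\begin{enumerate}[{\rm(i)}]
\item Let $k\ge3$, and let $A$ act faithfully on $\Delta$ with $T$ transitive. If every $k$-tuple is fixed by a Sylow $r$-subgroup of $A$, then $k=3$ and $T$ is not a Suzuki group.
\item If $A\le\PGL(Y)$, then $r$ divides $|A:A_{[z]}|$ for some independent pair of vectors $z$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) If $k\ge4$, then $x$ preserves each $T$-orbit on $\Delta^4$. By Lemma~\ref{l:torus} with $E=T$ and $\Lambda=\Delta^2$, the nontrivial $s'$-group $S$ lies in the $2$-closure of the $s$-group $U$. This is impossible.

Let $k=3$ and $T=\Sz(q)$. Let $M$ be the stabilizer in $T$ of a point fixed by $x$, and put $m=|M:C_M(x)|$. By coprime action, $C=C_T(x)=\Sz(q_0)$ is transitive on the fixed points of $x$. Every triple is fixed by one of the $|T:C|$ conjugates of $x$, so
\[
|T:M|^3\le|T:C|\,|C:C_M(x)|^3,\quad\text{that is,}\quad |T:C|^2\le m^3 .
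\]
Put $e=q/q_0\ge4$. For an $x$-invariant Borel subgroup $B$, the index $b=|B:C_B(x)|$ equals $e^2(q-1)/(q_0-1)$, so $q^2\le e^3\le b<2e^3$. A proper subgroup of $T$ of order greater than $q^2$ lies in a unique Borel subgroup \cite{Suz}. Hence $m\le b$. But $|T:C|=b(q^2+1)/(q_0^2+1)>\frac45be^2$, and so $|T:C|^2>2e^3b^2>b^3$, a contradiction.

(ii) Suppose not, and lift $x$ to an $r$-element $\hat x\in\GL(Y)$. Then on every $2$-dimensional subspace some $E$-conjugate of $\hat x$ acts as a scalar. Since $r\nmid|E|$, the $E$-conjugates of $\hat x$ fixing a given point are conjugate under its stabilizer in $E$. So they all have the same eigenvalue on that point. Any two points lie in a common $2$-dimensional subspace, so this eigenvalue does not depend on the point. After rescaling $\hat x$ we may assume that it is $1$. Now $\hat x$ has order $r$, and every pair of vectors is fixed by an $E$-conjugate of $\hat x$. By Lemma~\ref{l:torus}, $S$ preserves each $U$-orbit on $Y$.

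If $s=p$, then $S$ acts trivially on the factors of a $U$-composition series of $Y$. So $S$ is a $p$-group, which is false. If $s\ne p$, a nonzero vector $v$ of a nontrivial irreducible $Z_0$-submodule has a stabilizer $Z_1$ of index $s$ in $Z_0$. All vectors of $v^U$ have this stabilizer in $Z_0$, so $S$ normalizes $Z_1$. But multiplication by an element of $\F_q\setminus\F_s$ preserves no subgroup of index $s$ in $\F_q^+$.
\end{proof}

\section{Proofs of the main results}\label{s:proof}

Both theorems rest on the following statement.

\begin{theorem}\label{t:str}
Let $k\ge3$, and let $G\le H$ be $k$-equivalent permutation groups.
\begin{enumerate}[{\rm(i)}]
\item For every atom $A$ of $H$, the group $\aut_G(A)$ is $k$-large.
\item Let a prime $r$ divide $|H|$ but not $|G|$. Then $H$ has a nonabelian composition factor $T$ such that either $r$ divides $|T|$, or $k=3$ and $T$ has a section $\PSL_2(q)$ with $q>r$.
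\end{enumerate}
\end{theorem}
\begin{proof}
(i) Apply Proposition~\ref{p:red} to $A$. By Lemma~\ref{l:atom}, $\ov A$ is an atom of $\ov J$ and $\aut_{\ov G}(\ov A)\le\aut_G(A)$. Case (A) does not occur. In cases (P) and (Q), $\ov A$ is the socle of $\ov J$, and $\ov G$ is $k$-large by Lemma~\ref{l:att} and Propositions~\ref{p:list} and~\ref{p:lin}.

In case (S), let $\Gamma$ be the set of cosets of $\ov G$ in $\ov J$. All $k$-attained subgroups are transitive on $\Gamma$. If $\ov A$ acts trivially on $\Gamma$, then $\ov A\le\ov G$ and we are done. Otherwise $\ov J$ induces a nonsolvable transitive group, so $k=3$, $|\Gamma|=8$, and this group is $\AGL_3(2)$, $\alt(8)$ or $\sym(8)$. The image of $\ov A$ is $\AGL_3(2)$ or $\alt(8)$, and that of $\ov G$ is a point stabilizer. By Lemma~\ref{l:atom}, (L1) or (L3) holds.

(ii) The prime $r$ is odd, since the $2$-closure of a group of odd order has odd order. Assume that $r$ divides the order of no nonabelian composition factor of $H$. Let $A$ be a minimal subnormal subgroup of order divisible by $r$. Its proper normal subgroups are $r'$-groups, so it has a unique maximal normal subgroup, which has index $r$. Apply Proposition~\ref{p:red} to $A$; then $\ov A$ has the same properties. By Lemma~\ref{l:att}, every $k$-attained subgroup has index prime to $r$ in $\ov J$. So it contains a Sylow $r$-subgroup of the subnormal subgroup $\ov A$.

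In case (A), $\ov A$ has order $r$ and fixes every point, which is absurd. In case (S), $|\ov J:\ov G|$ is a power of $2$, so $r$ divides $|G|$, contrary to the hypothesis. In cases (P) and (Q), the socle $T$ of $\ov J$ lies in $\ov A$. So $T$ is a composition factor of $H$ and $r\nmid|T|$. As $\out(T)$ has a normal Sylow $r$-subgroup, $\ov A=T\langle x\rangle$ with $x$ of order $r$. By Proposition~\ref{p:cop}, we are in case (P), $k=3$, and $T$ is not a Suzuki group. Hence $T$ has a section $\PSL_2(q)$ with $q=q_0^r>r$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:classes}}
Let $\X$ be $k$-closed. If it contains a $k$-transitive group of degree $n$, then it contains $\sym(n)$. The groups $\PGL_2(q)$, $\AGL_m(2)$ and $M_n$ thus account for all pairs in the table except $(\alt(7),\alt(8))$. For that pair, recall that $\alt(7)<\GL_4(2)\cong\alt(8)$ is transitive on independent triples of vectors. So $2^4\rtimes\alt(7)$ is $4$-equivalent to $\AGL_4(2)$.

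Conversely, let $\X$ satisfy the condition of the theorem. We claim that if a $k$-large subgroup of $\aut(T)$ lies in $\X$, then $T\in\X$. For $k\ge4$ this follows from the list of $4$-transitive groups. Let $k=3$. If $\PSL_2(11)\in\X$, then $\alt(12)\in\X$, and if $\PSL_2(23)\in\X$, then $\alt(24)\in\X$. Also,
\begin{equation}\label{e:chain}
\alt(5)\in\X\ \Rightarrow\ \alt(6)\in\X\ \Rightarrow\ \alt(10)\in\X\ \Rightarrow\ \alt(16)\in\X,
\end{equation}
because $\alt(5)\cong\PSL_2(5)$, $\alt(6)\cong\PSL_2(9)$ and $\alt(8)\cong\PSL_4(2)$. This settles (L3) and (L4). It also settles (L2) for the $3$-transitive groups $M_{11}$, $M_{12}$, $M_{24}$ and $2^4\rtimes\alt(7)$. Any other $3$-transitive group of degree $n\ge5$ either contains $\alt(n)$ or has a composition factor $S$ such that $(S,\alt(n))$ is in the table. The claim is proved.

Now let $G\in\X$ and $H=G^{(k)}$. By Theorem~\ref{t:str}(i), all nonabelian composition factors of $H$ lie in $\X$. By Theorem~\ref{t:str}(ii), every prime divisor of $|H|$ divides the order of a member of $\X$, namely $G$, $T$ or $\alt(q+1)$. So the abelian composition factors lie in $\X$ too, and $H\in\X$.\qed

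\subsection{Proof of Corollary~\ref{c:main}}
(i) For $k=3$, take $\PSL_2(q)$ with a prime $q>d$ such that $q\equiv2\pmod5$; its order is prime to $5$. For $k=4,5$, every group $S$ in the table has a section $\alt(6)$, and every $S'$ is $\alt(25)$-free. On the other hand, $M_{12}$ is $\alt(7)$-free and $M_{24}$ is $\alt(9)$-free, which excludes $7\le d\le24$.

(ii) The minimal degree of $M_n$ is $n$, that of $\PSL_2(q)$ is $q+1$ for $q>11$, and that of $\PSL_m(2)$ is $2^m-1$ for $m\ge5$. The assertion follows from these facts and \eqref{e:chain}.\qed

\subsection{Proof of Theorem~\ref{t:factors}}
We first record one more consequence of the reduction.

\begin{lemma}\label{l:triple}
Let $A$ be an atom of $H\le\sym(\Omega)$. There is $y\in\Omega^3$ such that one of the following holds:
\begin{enumerate}[{\rm(a)}]
\item $H_y$ normalizes $A$, and $\aut_{H_y}(A)$ is not $3$-large;
\item a subgroup of index at most $24$ in $H_y$ centralizes the heads of all $H_y$-conjugates of $A$.
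\end{enumerate}
In either case $\aut_{H_y}(A)$ is not $3$-large.
\end{lemma}
\begin{proof}
Apply Proposition~\ref{p:red} with $k=3$. In case (S) we get (b) from Lemma~\ref{l:atom}, since the kernel of $J\to\ov J$ contains no $J$-conjugate of $A$. In cases (P) and (Q), $\ov A$ is the socle of $\ov J$, so $J$ normalizes $A$. Let $X$ be the stabilizer in $\ov J$ of a point of the permutation domain or of $Y$, respectively. It does not contain $\ov A$, and $X\cap X^t$ is $3$-attained for every $t\in\ov A$. Lemma~\ref{l:conj} gives (a).
\end{proof}

Let $H=G^{(k)}$ with $k\ge6$. We show that $G$ covers every nonabelian chief factor $N/B=T_1\times\dots\times T_l$ of $H$. Intersecting a chief series of $H$ with $G$ then gives the assertion on composition factors, and Theorem~\ref{t:str}(ii) gives the assertion on primes.

Choose atoms $A_i\le N$ mapping onto the simple groups $T_i$. By Lemma~\ref{l:atom}, for $X\le H$ the group $\aut_X(A_i)$ is the group $\aut_X(T_i)$ induced on $T_i$ by $N_X(T_i)$. By Theorem~\ref{t:str}(i), $\aut_G(T_i)\ge T_i$.

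Let $y\in\Omega^3$ and $H_y\le H_1\le H$. For $z\in\Omega^3$ we have $H_{(y,z)}\le(H_1)_z$, so $G\cap H_1$ is $3$-equivalent to $H_1$ by Lemma~\ref{l:att}. Theorem~\ref{t:str}(i) therefore yields:
\begin{equation}\label{e:key}
\text{if $H_y\le H_1$ and $A_i\le H_1$, then $\aut_{G\cap H_1}(T_i)$ is $3$-large.}
\end{equation}

\emph{Step 1: $G\cap N$ projects onto each $T_i$.} Suppose that this fails for $i=1$. The projection is normal in $\aut_G(T_1)$, so it is trivial. Put $G_1=N_G(T_1)$. The action of $G_1$ on $T_1$ extends to a homomorphism $\rho\colon G_1N\to\aut(T_1)$ that is trivial on $N$. Take an atom $A$ of $G_1N$ with $\rho(A)=T_1$. By Lemma~\ref{l:atom}, $A$ is normal in $G_1N$, and the action on its head is $\rho$. Lemma~\ref{l:triple}, applied to $G_1N$, gives a triple $y$ such that $\rho((G_1N)_y)$ is not $3$-large. Put $H_1=NH_y$. Then $G_1\cap H_1\le N(G_1N)_y$, and so
\[
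\aut_{G\cap H_1}(T_1)=\rho(G_1\cap H_1)\le\rho((G_1N)_y).
\]
This contradicts \eqref{e:key}.
\smallskip

\emph{Step 2: $D=(G\cap N)B/B$ equals $N/B$.} By Step~1, $D$ is a subdirect product of the $T_i$. So it is a direct product of full diagonal subgroups $D_I$, where $I$ runs over the parts of a $G$-invariant partition of $\{1,\dots,l\}$. Suppose that the part containing $1$ is not a singleton. Take $y$ from Lemma~\ref{l:triple} for $H$ and $A_1$. Let $O$ be the $H_y$-orbit of the index $1$, and let $X$ be the group induced by $H_y$ on $T_O=\prod_{i\in O}T_i$. Then either $O=\{1\}$ and $X$ is not $3$-large, or $|X|\le24$.

Suppose that $O$ is a union of parts. Then $|O|>1$, so $|X|\le24$. The projection of $D$ to $T_O$ is a self-normalizing subgroup of index at least $60$. It is normalized by the setwise stabilizer $G_O$, whereas $H_O$ induces all inner automorphisms of $T_O$. So the image of $G_O$ in $\aut(T_O)$ has index at least $60$ in that of $H_O$. But $H_O=H_yG_O$ by \eqref{e:fact}, so this index is at most $|X|$, a contradiction.

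Hence some part $I$ meets $O$ and contains an index $i\notin O$. Let $N_1$ be the preimage in $N$ of $\prod_{c\notin O}T_c$, and put $H_1=N_1H_y$. This group contains $A_i$ and induces $X$ on $T_O$. An element of $G\cap H_1$ that normalizes $T_i$ also normalizes $D_I$. It commutes with the projections of $D_I$ to $T_i$ and to $T_O$, and both projections are injective. So $\aut_{G\cap H_1}(T_i)$ is a section of $X$. If $O=\{1\}$, it is moreover carried into $X$ by an isomorphism $T_i\to T_1$. In either case it is not $3$-large, contrary to \eqref{e:key}.\qed

\section{Concluding remarks}

\subsection{}
Let $k\in\{4,5\}$. Theorem~\ref{t:str} shows that every composition factor of $G^{(k)}$ is a section of $G$, with the possible exception of $\alt(n)$ for $n\in\{8,11,12,23,24\}$ and the cyclic groups of orders $7$, $13$, $17$ and $19$. We do not know whether the remaining nonabelian factors must be composition factors of $G$. Our argument for this uses two triples of points.

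\subsection{}
For $k=2$ we have only a partial answer. Let $\X$ be a $2$-closed complete class. If $\X$ contains groups of orders $2$ and $3$, then it contains the $2$-transitive group $\AGL_1(9)$, and hence $\sym(9)$. The same conclusion holds if $\X$ contains a nonsolvable group of order prime to $3$, since such a group involves a Suzuki group, which is $2$-transitive of degree at least $65$. Next, suppose that $\sym(n)\in\X$ with $n\ge9$, and let $p$ be the largest prime not exceeding $n$. Then $\AGL_1(p^2)\in\X$, so $\sym(p^2)\in\X$, and $p^2>n$. Thus in both cases $\X$ is the class of all groups.

It follows that any other $2$-closed complete class is the class of solvable $\pi$-groups for a set of primes $\pi$ with $\{2,3\}\not\subseteq\pi$. We have not determined which sets $\pi$ occur.

\end{document}
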